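\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stable WENO multiresolution of arbitrary order\\ and its optimal accuracy close to discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we determine which orders of accuracy close to discontinuities are compatible with the Lipschitz stability of a nonlinear multiresolution for point values. The known algorithms are not stable in general. The classical WENO-$2r$ algorithm and its progressive version due to Amat, Ruiz, Shu and Y\'a\~nez amplify perturbations exponentially in the number of levels for every $r\ge9$, and the progressive WENO-6 algorithm does so at a single step. For every $p$ we then construct a WENO algorithm that keeps order $p$ up to the jumps and kinks of the function and whose multiresolution is stable, without error control, with constant $5$. Finally, we find the optimal progressive order. If $a$ nodes are available on the left of the point and $b$ on the right, accuracy alone allows order $a+b$. With a stability constant independent of the size of the stencil, the best order is comparable to $\sqrt{ab}$, and it is $(2+o(1))\sqrt{ab}$ when $a$ and $b$ grow.
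\end{abstract}

\paragraph{Mathematics Subject Classification:} 41A05, 41A10, 65D05, 65T60.

\section{Introduction: WENO algorithms and multiresolution}

WENO interpolation \cite{LOC,JS,ABM} combines several polynomials with weights that depend on the data, so that those which cross a singularity are almost ignored. Amat, Ruiz, Shu and Y\'a\~nez \cite{ARSY} designed weights for which each available node raises the order by one. Their construction has been extended to cell averages \cite{ARSY2} and to several variables \cite{MRSY}. A main use of these algorithms is the prediction step of Harten's multiresolution \cite{Harten}. There they are iterated through many scales, and the stored coefficients are altered by thresholding or quantization. It is then essential to know whether the reconstruction is stable, and how much accuracy can be kept if it is required to be.

Let us fix the notation. At level $j$ we put $h=2^{-j}$ and $x_i=ih$. We write $\Delta f_i=f_{i+1}-f_i$ and $\delta_if=f_{i-1}-2f_i+f_{i+1}$, and $\|\cdot\|$ is the maximum norm. An \emph{algorithm on $2r$ points} is a family of maps $P=P_h$ that predict the value at $x_{1/2}$ from $f_{1-r},\dots,f_r$. It is applied to the other intervals by translation. Its multiresolution reconstructs the fine data from coarse data and details $d^j$ by
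\begin{equation}\label{mr}
f^{j+1}_{2i}=f^j_i,\qquad f^{j+1}_{2i+1}=P_h(f^j_{i+1-r},\dots,f^j_{i+r})+d^j_i .
\end{equation}

\begin{definition}\label{defstab}
The algorithm is \emph{stable with constant $K$} if any two bounded solutions of \eqref{mr} satisfy, for all $0\le j_0<J$,
\[
\|f^J-\tilde f^J\|\le K\Big(\|f^{j_0}-\tilde f^{j_0}\|+\sum_{j=j_0}^{J-1}\|d^j-\tilde d^j\|\Big).
\]
\end{definition}

\begin{definition}\label{deford}
Let $1\le a,b\le r$ and let $p\ge2$ be an integer. Data are \emph{in position $(a,b)$ with bound $M$} if
\[
f_i=F_-(x_i)\quad(i\le-a),\qquad f_i=F_0(x_i)\quad(1-a\le i\le b),\qquad f_i=F_+(x_i)\quad(i>b),
\]
where the three functions have norm at most $M$ in $C^p[-1,1]$, and $u_\pm=F_\pm-F_0$ satisfy $|u_\pm(\xi_\pm)|+|u_\pm'(\xi_\pm)|\ge1/M$ at some points $\xi_-\in[x_{-a},x_{1-a}]$ and $\xi_+\in[x_b,x_{b+1}]$. The algorithm has \emph{order $p$ in position $(a,b)$} if, for each $M$, $P_hf-F_0(x_{1/2})=O(h^p)$ uniformly over these data.
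\end{definition}

Position $(r,r)$ corresponds to a smooth zone. Position $(r,l)$ corresponds to an isolated jump or kink that leaves $l$ usable nodes on the right, and $l=1$ is the interval next to it.

The classical WENO-$2r$ algorithm uses the polynomials $p_k$ of degree $r$ that interpolate on $S_k=\{k-r+1,\dots,k+1\}$:
\begin{equation}\label{weno}
Pf=\sum_{k=0}^{r-1}\omega_kp_k(x_{1/2}),\qquad \omega_k\propto\frac{C_k}{(\epsilon+I_k)^t},\qquad I_k=\sum_mh^{2m-1}\int_{x_0}^{x_1}\big(p_k^{(m)}\big)^2dx .
\end{equation}
Here $t\ge1$, the weights add up to one, and $1\le m\le r-1$ in \cite{ABM} or $2\le m\le r$ in \cite{ARSY}. The constants $C_k>0$ come from the Aitken--Neville recursion, which splits each interpolant into a convex combination of two of lower degree. The \emph{progressive} algorithm of \cite{ARSY} modifies every splitting except the last ones. It replaces the coefficients $(c,1-c)$ by a pair proportional to $\big(c(\epsilon+I_k)^{-t},(1-c)(\epsilon+I_{k'})^{-t}\big)$, where $S_k$ and $S_{k'}$ are the two extreme substencils of the polynomial being split. It takes $t=r$, and it is designed to give order $r+l$ in position $(r,l)$.

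We prove three things.
\begin{enumerate}
\item Both algorithms are unstable for every $r\ge9$ (Theorem \ref{unstable}). The progressive one is already unstable for $r=3$, at a step (Proposition \ref{step}).
\item For every $p\ge3$ there is a WENO algorithm, independent of the level and of the scale of the data, that is stable with constant $5$ and has order $p$ up to isolated singularities (Theorem \ref{thmA}).
\item For families of algorithms with a common stability constant, the best order in position $(a,b)$ is comparable to $\sqrt{ab}$, and asymptotically equal to $2\sqrt{ab}$. One algorithm comes arbitrarily close to it in all positions at once (Theorem \ref{thmB}), and exceeding it makes the constant grow exponentially (Theorem \ref{thmC}). Thus the order $r+l$ has to be replaced by $2\sqrt{rl}$.
\end{enumerate}
Section \ref{review} reviews earlier work and Section \ref{secunst} contains the instability results. In Section \ref{rules} we construct the linear rules of the new algorithms. Their weights and their stability are treated in Section \ref{weights}, and their accuracy in Section \ref{accuracy}.

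\section{Review of previous results}\label{review}

The usual remedy for the lack of stability is error control, which modifies the encoding so that it anticipates the errors of the decoder \cite{Harten,AACD}. It does not protect against later changes of the coefficients. Stability of the transform itself has been studied for short stencils. Cohen, Dyn and Matei \cite{CDM} analyzed ENO and WENO subdivision and obtained stability results for the classical six-point WENO scheme. Amat and Liandrat \cite{AL} proved the stability of the four-point PPH multiresolution. General criteria, based on the contraction of differences and on joint spectral radii of derivatives, are due to Amat, Dadourian and Liandrat \cite{ADL} and to Harizanov and Oswald \cite{HO}. Our Proposition \ref{crit} follows their approach. Six-point non-oscillatory schemes are studied in \cite{DLS}. To our knowledge, no stable multiresolution was known that keeps an arbitrarily high order up to the singularities.

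It is also shown in \cite{ADL} that the linear, fully one-sided Lagrange schemes converge for up to eight points, and divergence is observed numerically for ten. The threshold $r\ge9$ comes from these schemes.

For a single linear step, the conflict between order and conditioning on a uniform grid is classical \cite{EZ,CR,PTK}. Rakhmanov \cite{Rak} proved that polynomials of degree $p$ bounded at $N$ equispaced points of $(-1,1)$ remain bounded inside $|x|<\sqrt{1-p^2/N^2}$, and that this is essentially sharp. In our notation this region is $p<2\sqrt{ab}$. So the threshold itself is his, and Theorem \ref{thmC} applies this known phenomenon to nonlinear algorithms. The new point is that the threshold can be reached by a nonlinear algorithm that locates the singularities and stays stable through any number of levels. We need the polynomial inequalities in a particular form, and we prove them directly.

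\section{Instability of the known algorithms: The cases $r=3$ and $r\ge9$}\label{secunst}

Put $z_k=\epsilon+I_k$. The classical and the progressive weights satisfy
\begin{equation}\label{W}
\omega_k+\sum_jz_j\Big|\frac{\partial\omega_k}{\partial z_j}\Big|\le C\Big(\frac{z_0}{z_k}\Big)^t\qquad\text{for }k\ge1,\quad\text{whenever }z_0=\min_jz_j,
\end{equation}
and also the mirror image of this bound. Indeed, $\omega_k$ is built from the $z_j^{-t}$ and positive constants by sums, products and quotients, so $\partial\log\omega_k/\partial\log z_j$ is bounded. Moreover, if $z_0$ is the minimum, each modified splitting on the way to $p_0$ favors $p_0$. Hence $C_0$ is not decreased, and $\omega_k\le\omega_k/\omega_0\le C(z_0/z_k)^t$.

\subsection{The case $r=3$}

\begin{proposition}\label{step}
Consider the progressive algorithm with $r=t=3$ and a fixed, sufficiently small $\epsilon>0$. At the samples of the function equal to $0$ for $x\le0$ and to $1$ for $x>0$, the derivative of $f^0\mapsto f^J$, with the details fixed, has norm at least $(4/3)^J$.
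\end{proposition}

\begin{proof}
The data are the same at every level, and the nodes $-5,\dots,5$ of a level depend only on the same nodes of the previous one. On these nodes the derivative is therefore the $J$-th power of one matrix. It suffices to show that this matrix has a limit as $\epsilon\to0$ with an eigenvalue smaller than $-4/3$.

Let $g$ be the perturbation, let $\delta_i=\delta_ig$, and write the perturbation predicted in $[x_i,x_{i+1}]$ as $(g_i+g_{i+1})/2+e_i$. For $i\ne0$ the data are constant on an extreme substencil. By \eqref{W}, the weights of the substencils that cross the step are $O(\epsilon^t)$, and so are their gradients, because $\nabla I_k=0$ on constant data. In the limit only the other substencils are used, with constant weights. In particular, the condition $g_i=0$ for $i\le0$ is preserved, and we assume it. Then
\[
e_{-1}=0,\qquad e_1=-(3\delta_2-\delta_3)/16 .
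\]
In the interval $[x_0,x_1]$ we have
\[
I_2=\tfrac{10}3(\delta_1f)^2-\tfrac{11}3\,\delta_1f\,\delta_2f+\tfrac43(\delta_2f)^2,\qquad I_1=\tfrac43(\delta_0f)^2-\tfrac53\,\delta_0f\,\delta_1f+\tfrac43(\delta_1f)^2,
\]
and $I_0$ is the mirror image of $I_2$. At the step, $(I_0,I_1,I_2)=(\frac{10}3,\frac{13}3,\frac{10}3)$ and the values $p_k(x_{1/2})$ are $\frac5{16},\frac12,\frac{11}{16}$. The modified constants are $(\frac38u,\frac58,\frac38(1-u))$, with $u/(1-u)=(I_2/I_0)^3$ in the limit. Hence $\omega_2/\omega_0=(I_0/I_2)^6$, and at the step
\[
\omega_0=\omega_2=w=\frac{3}{6+10\,(10/13)^3}=\frac{6591}{23182}.
\]
The variation of $I_0-I_2$ is $\frac{20}3(\delta_0+\delta_1)-\frac{11}3\delta_2$, and that of $\omega_2-\omega_0$ is $\frac95w$ times this quantity. The latter enters $e_0$ multiplied by $\frac3{16}$. The variation of the polynomials contributes $-\frac{1+w}{16}(\delta_0+\delta_1)+\frac w{16}\delta_2$. Thus
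\[
e_0=\alpha(\delta_0+\delta_1)-\beta\delta_2,\qquad \alpha=\frac{35w-1}{16}>0.559,\qquad\beta=\frac{47w}{40}>0.334 .
\]
The second differences at the next level form a closed system:
\[
\delta_0'=\tfrac12\delta_0+e_0,\qquad\delta_1'=-2e_0,\qquad\delta_2'=\tfrac12\delta_1+e_0+e_1,\qquad\delta_3'=-2e_1 .
\]
Solving $\delta_i'=\lambda\delta_i$ with $e_0=1$, we see that $\lambda\le-1$ is an eigenvalue if
\[
\alpha\Big(\frac1{\lambda-1/2}-\frac2\lambda\Big)-\beta\,\frac{(\lambda-1)(16\lambda+2)}{\lambda^2(16\lambda+5)}=1 .
\]
The left side is continuous and tends to $0$ as $\lambda\to-\infty$. At $\lambda=-4/3$ it equals $\frac{21}{22}\alpha+\frac{87}{56}\beta>1.05$. So there is a solution $\lambda<-4/3$.
\end{proof}

\subsection{The case $r\ge9$}

The next result does not depend on the particular weights. Let $\sigma_r(y)=\sum_{m=0}^r\binom{1/2}m(y-1)^m$, and put $\rho_r=\frac12|\zeta+\sigma_r(\zeta^2)|$ with $\zeta=e^{2\pi\mathrm i/3}$.

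\begin{theorem}\label{unstable}
Let $Pf=\sum_k\omega_kp_k(x_{1/2})$, where the weights add up to one, are $C^1$ functions of $z_0,\dots,z_{r-1}>0$, and satisfy \eqref{W} with some $t>1/2$. Let each $I_k$ be a nonnegative quadratic form in the values on $S_k$ that does not vanish on $(0,\dots,0,1)$. The parameter $\epsilon\ge0$ may depend on the level. Then the Lipschitz constant of $(f^0,d^0,\dots,d^{J-1})\mapsto f^J$ is at least $\rho_r^J$. For $r\ge9$ we have $\rho_r>5/4$, so the algorithm is not stable.
\end{theorem}

\begin{proof}
Consider first the data $f_i=f_0A^i$, with $f_1>0$, $f_1^2\ge\epsilon$ and $A$ large. Then $z_k$ is comparable to $f_{k+1}^2$, and $|\nabla z_k|\le Cf_{k+1}$. By \eqref{W}, $\omega_k+f_1|\nabla\omega_k|\le CA^{-2tk}$ for $k\ge1$. Also $|p_k(x_{1/2})-p_0(x_{1/2})|\le CA^kf_1$. Differentiating $P=p_0+\sum_{k\ge1}\omega_k(p_k-p_0)$ gives
\begin{equation}\label{lock}
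\nabla P=\nabla p_0(x_{1/2})+O(A^{1-2t}).
\end{equation}
Now fix $J$. The values of $f^J$ in $[0,3]$ depend only on values in $[-2r,2r+3]$. Take the samples and the details of a bounded function equal to $Be^{\lambda x}$ on this interval, with $B$ so large that its square exceeds $\epsilon$ at the levels $0,\dots,J-1$. Let $\lambda\to\infty$. By \eqref{lock}, the derivative of $f^0\mapsto f^J$ on $[0,3]$ tends to $S^J$, where $S$ is the linear subdivision scheme that always uses $p_0$.

By Newton's formula, for $|y|=1$ the scheme $S$ maps the sequence $(y^{-2i})_i$ to
\[
\big(\mu(y)\,y^{-i}+\mu(-y)(-y)^{-i}\big)_i,\qquad\mu(y)=\tfrac12\big(1+\sigma_r(y^2)/y\big).
\]
Squaring exchanges $\zeta$ and $\bar\zeta$, and $|\mu(\zeta)|=|\mu(\bar\zeta)|=\rho_r$. So, for $g_i=\zeta^i$, the sequence $S^Jg$ has period $3$ in $x$ and a Fourier coefficient of modulus $\rho_r^J$. Its maximum on $[0,3]$ is at least $\rho_r^J$. Since a real operator has the same maximum norm on real and on complex sequences, the first claim follows.

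Let $\gamma_m=|\binom{1/2}m|=\frac1\pi\int_0^\infty\sqrt s\,(1+s)^{-m-1}ds$ for $m\ge1$. The identity
\[
\sqrt y-\sigma_r(y)=-\frac{(1-y)^{r+1}}\pi\int_0^\infty\frac{\sqrt s\,ds}{(1+s)^{r+1}(s+y)}
\]
is elementary for $r=0$, and follows for all $r$ by expanding $1/(s+y)$ in powers of $(1-y)/(1+s)$. For $y=\zeta^2$ we have $\sqrt y=-\zeta$, $|1-y|=\sqrt3$ and $\operatorname{Im}\frac1{s+y}\ge\frac{\sqrt3}2(1+s)^{-2}$. Hence $\rho_r\ge\frac143^{(r+2)/2}\gamma_{r+2}$. This bound equals $1.277\ldots$ for $r=10$ and increases from there on. For $r=9$, direct evaluation gives $\zeta+\sigma_9(\zeta^2)=1.84\ldots+2.09\ldots\mathrm i$, so $\rho_9>1.39$.
\end{proof}

When $\epsilon>0$, the amplitude of these data grows with $J$. When $\epsilon=0$, the algorithms \eqref{weno} are homogeneous and the data can be taken bounded by one.

\section{Linear rules with small coefficients}\label{rules}

In this section $h=1$. Let $W(a,b)=\{1-a,\dots,b\}$. Let $D_ng$ be the value at $1/2$ of the polynomial that interpolates $g$ on $W(n,n)$, which is the rule of Deslauriers and Dubuc \cite{DD}. A linear rule has \emph{order $p$} if it is exact for the polynomials of degree less than $p$. It is an \emph{$\eta$-perturbation of $D_n$ on $W$} if it uses only the nodes of $W$ and has the form
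\[
Lg=D_ng+\sum_k\rho_k\Delta g_k,\qquad\sum_k|\rho_k|\le\eta .
\]
By the Hahn--Banach theorem, such a rule of order $p$ exists provided that
\begin{equation}\label{dual}
|Q(1/2)-D_nQ|\le\eta\max_{k,k+1\in W}|\Delta Q(k)|\qquad\text{whenever }\deg Q<p .
\end{equation}
Its coefficients can be found by linear programming.

\begin{lemma}\label{symbol}
The coefficients of $D_n$ have modulus at most one. The convolution $E$ defined by $(D_n-D_1)g=E\Delta g$ satisfies $\|Ev\|_2^2\le\frac14(1-\frac1{2n})\|v\|_2^2$.
\end{lemma}

\begin{proof}
For $|\vartheta|\le\pi$ put $c=\cos(\vartheta/2)$ and $s=|\sin(\vartheta/2)|$. By Bessel's interpolation formula, the symbol of $D_n$, centered at the midpoint, is $m_n=c\sum_{k<n}\binom{2k}k4^{-k}s^{2k}$. The full series adds up to $1/c$, so $c\le m_n\le\min(1,nc)$. This gives the first claim. The symbol of $E$ has modulus $(m_n-c)/(2s)$. If $c\ge\frac1{2n}$, then $(m_n-c)^2/s^2\le(1-c)/(1+c)\le1-\frac1{2n}$. Otherwise $m_n-c\le\frac12$ and $s^2\ge\frac34$, so this quotient is at most $\frac13$.
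\end{proof}

The next lemma uses the argument of Ehlich and Zeller \cite{EZ}.

\begin{lemma}\label{markov}
Let $\kappa=2(p-2)^2/b<1$. If $\deg Q<p$ and $|\Delta Q(k)|\le1$ for $0\le k<b$, then $|Q''|\le\kappa/(1-\kappa)$ on $[0,b]$. Consequently there is a rule of order $p$ on $W(1,b)$ that is a $\frac{\kappa}{8(1-\kappa)}$-perturbation of $D_1$.
\end{lemma}

\begin{proof}
Let $\mu=\max_{[0,b]}|Q'|$. Markov's inequality gives $|Q''|\le\kappa\mu$. Each interval $[k,k+1]$ contains a point where $|Q'|\le1$, so $\mu\le1+\kappa\mu$. Finally, $|Q(1/2)-D_1Q|\le\frac18\max_{[0,1]}|Q''|$, which gives \eqref{dual}.
\end{proof}

\subsection{Polynomial inequalities for any position}

In this subsection we move the origin to the midpoint. Thus $W(a,b)$ consists of the half-integers in $(-a,b)$, and the rules approximate the value at $0$. The norm $\|\cdot\|_2$ is taken over $W(a,b)$. Put
\[
\varphi(y)=(a+y)(b-y),\qquad w_m(y)=\prod_{j=0}^{m-1}\varphi(y+j+\tfrac12),\qquad\lambda_{k,m}=\prod_{j=0}^{m-1}(k-j)(k+j+1).
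\]
We recall a classical property of the discrete Chebyshev polynomials.

\begin{lemma}\label{hahn}
Let $\hat u_k$, $0\le k<a+b$, be the coefficients of $u$ in the orthonormal polynomials of $W(a,b)$. Then
\[
\sum_{y,\,y+m\in W(a,b)}w_m(y)\big(\Delta^mu(y)\big)^2=\sum_k\lambda_{k,m}\hat u_k^2 .
\]
\end{lemma}

\begin{proof}
The polynomial $w_m$ vanishes at the $m$ half-integers on either side of the range of summation. Hence the symmetric operator of this quadratic form acts on polynomials as $Q\mapsto(-\nabla)^m(w_m\Delta^mQ)$, where $\nabla$ is the backward difference. It maps $y^k$ to $\lambda_{k,m}y^k$ plus lower terms, so it is diagonal in the orthonormal polynomials.
\end{proof}

The geometric mean appears in the following estimate.

\begin{lemma}\label{newton}
Let $a,b\ge n^2$ and $q=p/(2\sqrt{ab})<1$. If $\deg Q<p$, then
\[
|Q(0)-D_nQ|\le\|Q\|_2\sum_{m\ge2n}\sqrt{m+1}\,q^m .
\]
\end{lemma}

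\begin{proof}
We may assume $p>2n$. We start from the stencil $W(n,n)$ and add nodes one at a time until there are $p$ of them. Suppose that the current stencil is $W(i,j)$, with $m=i+j<p$. Put $\pi_i=\prod_{k=1}^i(k-\frac12)$ and
\[
V=\frac{(a+j)!\,(b+i)!}{(a-i)!\,(b-j)!},\qquad U(i,j)^2=\frac{\lambda_{p-1,m}}{V}\Big(\frac{\pi_i\pi_j}{m!}\Big)^2 .
\]
By Newton's formula, a new node changes the interpolated value at $0$ by $\pm\Delta^mQ(y)\,\pi_i\pi_j/m!$, where $y$ is the first node of the new stencil. The weight $w_m(y)$ equals $V\frac{a-i}{a+j}$ if the node is added on the left, and $V\frac{b-j}{b+i}$ if it is added on the right. In both cases it is at least $V/(m+1)$. By Lemma \ref{hahn}, the change is at most $\sqrt{m+1}\,U(i,j)\|Q\|_2$. So it suffices to choose the nodes in such a way that $U(i,j)\le q^m$.

At the start we have $\lambda_{p-1,2n}\le p^{4n}$ and $\pi_n^2/(2n)!\le4^{-n}$. Also $V\ge(ab)^{2n}$, because $(a+k)(a+1-k)\ge a^2$ for $1\le k\le n$, and likewise for $b$. Thus $U(n,n)\le q^{2n}$.

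For the general step, put $a'=a+\frac12$, $b'=b+\frac12$, $u=i+\frac12$ and $v=j+\frac12$, so that $u+v=m+1$. Let
\[
X=\frac{(a'-u)(b'+u)}{u^2},\qquad Y=\frac{(a'+v)(b'-v)}{v^2}.
\]
A node is available on the left exactly when $X>0$, and on the right exactly when $Y>0$. Adding it multiplies $U^2$ by
\[
\frac{(p-1-m)(p+m)}{(m+1)^2X}\qquad\text{or}\qquad\frac{(p-1-m)(p+m)}{(m+1)^2Y},
\]
respectively. The numerator is at most $p^2-(m+1)^2$, and
\[
\max(X,Y)\ge\frac{uX+vY}{u+v}=\frac{a'b'}{uv}-1\ge\frac{4ab-(m+1)^2}{(m+1)^2}>0 .
\]
On the side of the maximum, the factor is therefore at most $\frac{p^2-(m+1)^2}{4ab-(m+1)^2}\le q^2$.
\end{proof}

To pass from $\|\cdot\|_2$ to the maximum norm we localize with a Chebyshev kernel.

\begin{lemma}\label{local}
Let $1\le\Omega\le a\le b$. There is a polynomial $\psi$ of degree at most $5\sqrt{ab}/\Omega-1$ such that $\psi(0)=1$,
\[
|y\,\psi(y)|\le4\Omega\quad\text{on }[-a,b],\qquad|\psi(y)-1|\le120|y|/\Omega\quad\text{for }|y|\le a/2 .
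\]
\end{lemma}

\begin{proof}
Write $y=-a+\frac{a+b}2(1-\cos\vartheta)$, so that $d\vartheta/dy=\varphi^{-1/2}$. The angle $\vartheta_0$ of $y=0$ satisfies $\vartheta_0\le\pi/2$ and $1/\vartheta_0\le1/\sin\vartheta_0\le\sqrt{ab}/\Omega$. At most $1+\pi/(3\vartheta_0)$ consecutive integers $\mu$ can have $|\sin\mu\vartheta_0|<\frac12$. Hence there is an integer $\mu$ between $\sqrt{ab}/\Omega$ and $5\sqrt{ab}/\Omega$ with $|\sin\mu\vartheta_0|\ge\frac12$. The polynomial $\Theta(y)=\cos\mu\vartheta$ then satisfies $|\Theta'(0)|\ge1/(2\Omega)$. We take
\[
\psi(y)=\frac{\Theta(y)-\Theta(0)}{\Theta'(0)\,y},
\]
for which the first bound is clear. For $|y|\le a/2$ we have $\varphi\ge ab/4$, $|\varphi'|\le b$ and $|\Theta'|\le10/\Omega$. The equation $\varphi\Theta''+\frac12\varphi'\Theta'+\mu^2\Theta=0$ gives $|\Theta''|\le120/\Omega^2$, and Taylor's formula gives the second bound.
\end{proof}

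\begin{proposition}\label{family}
Let $0<\nu<1$. There is an integer $n=n(\nu)\ge4$ with the following property, where $\Omega=n^5$ and $\eta_0=1/(128n^{3/2})$. For all $a,b\ge1$ there is a rule $L_{a,b}$ on $W(a,b)$, of order at least two, such that:
\begin{enumerate}
\item if $\min(a,b)\ge\Omega$, it is an $\eta_0$-perturbation of $D_n$ of order at least $(2-\nu/2)\sqrt{ab}$;
\item otherwise, it is an $\eta_0$-perturbation of $D_1$ of order at least $\sqrt{\eta_0ab/\Omega}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry let $a\le b$. In the second case we apply Lemma \ref{markov} with $p=2+\lfloor\sqrt{\eta_0b}\rfloor$ and use $b\ge ab/\Omega$.

In the first case let $p=\lceil(2-\nu/2)\sqrt{ab}\rceil$, and let $G$ be a polynomial of degree less than $p$ with $|\Delta G|\le1$ on $W(a,b)$. After subtracting a constant, $|G(y)|\le|y|$ on $W(a,b)$. Put $Q=G\psi^2$, with $\psi$ from Lemma \ref{local}. Then $Q(0)=G(0)$ and $|Q(y)|\le16\Omega^2/|y|$ at the nodes. Since $\sum_{y\in\mathbb Z+1/2}y^{-2}=\pi^2$, we get $\|Q\|_2\le16\pi\Omega^2$. If $\Omega\ge40/\nu$, then $\deg Q+1\le(2-\nu/4)\sqrt{ab}$, and Lemma \ref{newton} applies with $q\le1-\nu/8$. At the $2n$ nodes of $D_n$ we have $|G|\le n$ and $|\psi^2-1|\le360n/\Omega$. Using Lemma \ref{symbol},
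\[
|G(0)-D_nG|\le|Q(0)-D_nQ|+|D_n(Q-G)|\le16\pi n^{10}\sum_{m\ge2n}\sqrt{m+1}\Big(1-\frac\nu8\Big)^m+\frac{720}{n^2}.
\]
For $n$ large, depending only on $\nu$, this is at most $\eta_0$. So \eqref{dual} holds.
\end{proof}

The same tools show that the order $2\sqrt{ab}$ cannot be exceeded.

\begin{lemma}\label{large}
Let $1\le m\le a\le b$, and suppose that $s=p/\sqrt{ab}\ge1+5/a$. If $|Q(0)|\le K\max_{W(a,b)}|Q|$ for all $Q$ of degree less than $p$, then
\[
K\ge\frac1{18a}\left(\frac{(s-5/a)^2-(m/a)^2}{4(1+2m/a)}\right)^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $u(y)=1/y$, so that $|\Delta^mu(y)|=m!/|y(y+1)\cdots(y+m)|$. For $y<m$ we have $w_m(y)\le(b(a+2m))^m$, and $\sum_y(\Delta^mu)^2\le4^m\pi^2$. For $y>m$,
\[
w_m(y)\big(\Delta^mu(y)\big)^2\le\frac1{y^2}\prod_{j=1}^m\frac{b(a+y+j)m^2}{(y+j)^2}\le\frac{(b(a+m))^m}{y^2}.
\]
So the sum in Lemma \ref{hahn} is at most $2\pi^2(4b(a+2m))^m$.

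Take $\psi$ from Lemma \ref{local} with $\Omega=a$, and put $p_1=p-1-\deg\psi\ge(s-5/a)\sqrt{ab}\ge m$. Let $v$ be the least squares approximation of $u$ of degree less than $p_1$. Since $\lambda_{k,m}\ge(p_1^2-m^2)^m$ for $k\ge p_1$,
\[
(p_1^2-m^2)^m\|u-v\|_2^2\le2\pi^2(4b(a+2m))^m .
\]
The polynomial $Q=\psi(y)(1-y\,v(y))$ has degree less than $p$ and $Q(0)=1$. At the nodes, $|Q|=|y\psi||u-v|\le4a\|u-v\|_2$. Hence $1\le4aK\|u-v\|_2$. The claim follows from $m^2\le(m/a)^2ab$ and $4\sqrt2\pi<18$.
\end{proof}

\section{New nonlinear weights and analysis of the stability}\label{weights}

\begin{proposition}\label{crit}
Suppose that at every level, and for all data $f$ and $g$,
\begin{equation}\label{form}
P(f+g)-P(f)=D_1g+\theta\,(D_n-D_1)g+z,\qquad0\le\theta\le1,\qquad|z|\le\eta\|\Delta g\|,
\end{equation}
where $\theta$ and $z$ may depend on $f$ and $g$. If $n=1$ and $\eta\le1/3$, the algorithm is stable with constant $5$. If $n\ge2$ and $\eta\le1/(64n^{3/2})$, it is stable with constant $129n^2$.
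\end{proposition}

\begin{proof}
We take $j_0=0$ to simplify the notation. Put $g^j=\tilde f^j-f^j$, $v^j=\Delta g^j$, $U=\sum_{j<J}\|v^j\|$ and $D=\sum_{j<J}\|\tilde d^j-d^j\|$. By \eqref{form}, $v^{j+1}=T_jv^j+\chi^j$, where
\[
(T_jv)_{2i}=\tfrac12v_i+\theta^j_i(Ev)_i,\qquad(T_jv)_{2i+1}=\tfrac12v_i-\theta^j_i(Ev)_i,\qquad\|\chi^j\|\le\eta\|v^j\|+\|\tilde d^j-d^j\| .
\]
We regard the $\theta_i^j$ as fixed numbers, so that $T_j$ is linear.

If $n=1$, then $E=0$ and $U\le6(\|v^0\|+D)$. Since $\|v^0\|\le2\|g^0\|$, we obtain $\|g^J\|\le\|g^0\|+U/3+D\le5\|g^0\|+3D$.

Let $n\ge2$. Whatever the $\theta^j_i$ are, Lemma \ref{symbol} gives
\[
\|T_jv\|_2^2\le\tfrac12\|v\|_2^2+2\|Ev\|_2^2\le\big(1-\tfrac1{4n}\big)\|v\|_2^2 .
\]
The entry $(T_jv)_m$ depends only on the $v_i$ with $|i-\lfloor m/2\rfloor|\le n-1$. By induction, each entry of $T_{j+k-1}\cdots T_jv$ depends on at most $4n$ entries of $v$. This product therefore has maximum norm at most $2\sqrt n\,e^{-k/(8n)}$, and the sum of these bounds over $k\ge0$ is at most $32n^{3/2}$. Solving the recurrence and summing over $j$ gives $U\le32n^{3/2}(\|v^0\|+\eta U+D)$, whence $U\le64n^{3/2}(2\|g^0\|+D)$. The mask of $E$ has fewer than $2n$ entries and Euclidean norm at most $\frac12$, so its absolute sum is at most $\sqrt{n/2}\le\sqrt n-\eta$. Thus $\|g^J\|\le\|g^0\|+\sqrt n\,U+D\le129n^2(\|g^0\|+D)$.
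\end{proof}

If $P(0)=0$, as will be the case, we can take $f^j=0$ and no details. The bound on $U$ then shows that the subdivision scheme of $P$ converges uniformly to a continuous function.

\subsection{An algorithm with two substencils}\label{algA}

Let $p\ge3$ and $r=10(p-2)^2$. Lemma \ref{markov}, with $\kappa=1/5$, gives a rule $L_+$ of order $p$ on $W_+=W(1,r)$ that is a $\frac1{32}$-perturbation of $D_1$. Let $L_-$ be its mirror image on $W_-=W(r,1)$. We define the smoothness indicators and the algorithm by
\[
I_\pm(f)=\min_{\deg Q<p}\ \max_{k,k+1\in W_\pm}|\Delta(f-Q)_k|,
\]
\begin{equation}\label{PA}
Pf=\frac12\Big[\max_\pm\big(L_\pm f-\tfrac3{10}I_\pm(f)\big)+\min_\pm\big(L_\pm f+\tfrac3{10}I_\pm(f)\big)\Big].
\end{equation}
This is a convex combination $\omega_-L_-f+\omega_+L_+f$. When $L_+f\ne L_-f$, the weight $\omega_+$ is the point of $[0,1]$ closest to
\[
\frac12+\frac{3\,(I_--I_+)}{20\,|L_+f-L_-f|}.
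\]
The algorithm does not depend on the level, and it commutes with the maps $f\mapsto\alpha f+\beta$.

\begin{lemma}\label{stabA}
The algorithm \eqref{PA} is stable with constant $5$.
\end{lemma}

\begin{proof}
The $I_\pm$ are seminorms bounded by $\|\Delta f\|$. When $f$ is replaced by $f+g$, each of the four quantities in \eqref{PA} changes by $D_1g$ plus a term of modulus at most $(\frac1{32}+\frac3{10})\|\Delta g\|$. The same is then true of $Pf$, and Proposition \ref{crit} applies with $n=1$.
\end{proof}

\subsection{A progressive algorithm for any $r$}\label{algB}

Fix $0<\nu<1$ and $r\ge2$, and take the rules $L_{a,b}$, $1\le a,b\le r-1$, of Proposition \ref{family}. For a threshold $s>0$, let $B(s)$ be the largest $b\le r-1$ such that $|\delta_mf|\le s$ for $1\le m\le b$. Let $A(s)$ be the largest $a\le r-1$ such that $|\delta_mf|\le s$ for $1-a\le m\le0$. If there is no such integer, we take the value $1$. The rule $L_{A(s),B(s)}$ is an ENO-type choice, which is discontinuous in $f$. We average it over a range of thresholds:
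\begin{equation}\label{PB}
Pf=\frac1{\log R}\int_\tau^{R\tau}L_{A(s),B(s)}f\,\frac{ds}s=\sum_{a,b}\omega_{a,b}(f)\,L_{a,b}f .
\end{equation}
The weights are nonnegative and add up to one, and only $f_{1-r},\dots,f_r$ are used. The parameter $\tau>0$ plays the role of $\sqrt\epsilon$ in \eqref{weno}.

\begin{lemma}\label{stabB}
There is $R=R(\nu,r)$ such that \eqref{PB} is stable with constant $129\,n(\nu)^2$, for every choice of $\tau>0$ at each level.
\end{lemma}

\begin{proof}
Let $I_{a,b}(f)$ be the maximum of $|\delta_mf|$ over $1-a\le m\le0$ and $1\le m\le b$. Here the first range is omitted if $a=1$, the second is omitted if $b=1$, and $I_{1,1}=0$. Then $A(s)\ge a$ and $B(s)\ge b$ hold together exactly when $I_{a,b}\le s$. Put
\[
\Lambda_{a,b}=L_{a,b}-L_{a-1,b}-L_{a,b-1}+L_{a-1,b-1},
\]
where rules with a zero index vanish. Since $L_{A,B}=\sum_{a\le A,\,b\le B}\Lambda_{a,b}$, we have
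\[
Pf=\sum_{a,b}\Phi\big(I_{a,b}(f)\big)\Lambda_{a,b}f,
\]
where $\Phi(s)=1$ for $s\le\tau$, $\Phi(s)=\log(R\tau/s)/\log R$ for $\tau\le s\le R\tau$, and $\Phi(s)=0$ for $s\ge R\tau$.

For $(a,b)\ne(1,1)$, the functional $\Lambda_{a,b}$ annihilates linear functions and is supported on $W(a,b)$. It is therefore a combination of the $\delta_mf$ with $2-a\le m\le b-1$, and $|\Lambda_{a,b}f|\le C_{a,b}I_{a,b}(f)$. We put $C_{1,1}=0$.

Along the segment $f_u=f+ug$, $0\le u\le1$, the function $Pf_u$ is Lipschitz, and almost everywhere
\[
\frac d{du}Pf_u=\sum_{a,b}\omega_{a,b}(f_u)L_{a,b}g+\sum_{a,b}\Big(\frac d{du}\Phi\big(I_{a,b}(f_u)\big)\Big)\Lambda_{a,b}f_u .
\]
We have $|\Phi'(s)|\le1/(s\log R)$ and $I_{a,b}(g)\le2\|\Delta g\|$. So the second sum is at most $2\|\Delta g\|\sum C_{a,b}/\log R$ in modulus. We choose $R>1$ so that this is at most $\eta_0\|\Delta g\|$. The first sum is a convex combination of $\eta_0$-perturbations of $D_1$ and $D_n$. Integrating in $u$ gives \eqref{form} with $\eta=2\eta_0=1/(64n^{3/2})$, and Proposition \ref{crit} applies.
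\end{proof}

\section{Analysis of the accuracy}\label{accuracy}

Consider data as in Definition \ref{deford}. Let $\xi$ be one of the points $\xi_\pm$, let $u$ be the corresponding function $u_\pm$, and let $x',x''$ be the first two nodes that carry the branch $F_\pm$. For small $h$,
\begin{equation}\label{visible}
|u(x')|+|u(x'')-u(x')|\ge\max\big(|u(\xi)|,h|u'(\xi)|\big)-O(h^2)\ge\frac h{3M}.
\end{equation}
This holds uniformly in the location of $\xi$ within its interval.

\begin{theorem}\label{thmA}
Let $p\ge3$ and $r=10(p-2)^2$. The algorithm \eqref{PA} is stable with constant $5$, and it has order $p$ in all the positions $(l,r)$ and $(r,l)$, $1\le l\le r$.
\end{theorem}

\begin{proof}
Stability is Lemma \ref{stabA}. By symmetry we consider the position $(l,r)$. The data are $F_0(x_i)+v_i$, where $v_i=u_-(x_i)$ for $i\le-l$ and $v_i=0$ on the rest of the stencil. Since $P$ is Lipschitz, replacing $F_0$ by its Taylor polynomial $Q$ of degree $p-1$ changes $Pf$ by $O(h^p)$. Moreover $P(Q+v)=Q(x_{1/2})+Pv$, because the $L_\pm$ are exact on $Q$ and the $I_\pm$ do not change. So it suffices to prove that $Pv=0$ for small $h$. We have $L_+v=I_+(v)=0$. By \eqref{PA}, it is enough to show that
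\begin{equation}\label{goal}
|L_-v|\le\tfrac3{10}I_-(v).
\end{equation}
We may assume $l<r$. Let $S$ be the maximum of $|\Delta v|$ on $W_-$. As $D_1v=0$, we have $|L_-v|\le S/32$.

Read from right to left, the differences of $v$ on $W_-$ are: one or more zeros, then $c=-u_-(x')$, and then possibly $\beta=u_-(x')-u_-(x'')$ followed by terms $\beta+O(h^2)$. If $\beta$ does not occur, there is a second difference of modulus $|c|=S$. If it occurs, there is one of modulus $\max(|c|,|c-\beta|)\ge\frac12\max(|c|,|\beta|)$, and $\max(|c|,|\beta|)\ge(1-O(h))S$ by \eqref{visible}. In both cases, for small $h$, some second difference of $v$ on $W_-$ has modulus at least $0.49S$.

Let $G$ be a polynomial that attains $I=I_-(v)$. Its first differences on $W_-$ are at most $S+I$. By Lemma \ref{markov}, its second differences are at most $(S+I)/4$. Hence $0.49S\le2I+(S+I)/4$, which gives $\frac3{10}I\ge0.032S\ge S/32$. This proves \eqref{goal}.
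\end{proof}

For a piecewise smooth function with isolated jumps and kinks, all the details of this multiresolution are thus $O(h^p)$, except in the intervals that contain a singularity.

\begin{theorem}\label{thmB}
For every $0<\nu<1$ there are positive constants $K$, $c$ and $a_0$, depending only on $\nu$, such that the following holds for every $r\ge2$. The algorithm \eqref{PB}, with $\tau=h^{3/2}$ and $R$ as in Lemma \ref{stabB}, is stable with constant $K$. It has order $p$ in position $(a,b)$ whenever
\[
p\le\max\big(2,\,c\sqrt{ab}\big),\qquad\text{or}\qquad p\le(2-\nu)\sqrt{ab}\quad\text{and}\quad\min(a,b)\ge a_0 .
\]
\end{theorem}

\begin{proof}
Stability is Lemma \ref{stabB}. Let the data be in position $(a,b)$, let $h$ be small, and let $\tau\le s\le R\tau$. For $1\le m\le b-1$ we have $|\delta_mf|=O(h^2)<s$, so $B(s)\ge\max(1,b-1)$. If $b\ge r-1$, then $B(s)\le b$ by definition. Otherwise
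\[
\delta_bf=u_+(x')+O(h^2),\qquad\delta_{b+1}f=u_+(x'')-2u_+(x')+O(h^2).
\]
By \eqref{visible}, one of these has modulus at least $h/(10M)>R\tau$, and again $B(s)\le b$. In the same way, $\max(1,a-1)\le A(s)\le a$.

Every rule with a positive weight therefore uses only values of $F_0$, and it remains to bound its order from below. We have $\sqrt{AB}\ge\frac12\sqrt{ab}$, so Proposition \ref{family} gives the first claim with $c=\frac12\sqrt{\eta_0/\Omega}$. If $\min(a,b)\ge a_0=\max(\Omega+1,4/\nu)$, then $\min(A,B)\ge\Omega$, and the order is at least $(2-\nu/2)(1-\nu/4)\sqrt{ab}\ge(2-\nu)\sqrt{ab}$.
\end{proof}

Finally we show that these orders are optimal, with no assumption on the form of the algorithm.

\begin{theorem}\label{thmC}
Suppose that an algorithm is stable with constant $K$ and has order $p$ in position $(a,b)$. Let $l=\min(a,b)$. Then
\[
p\le100K\sqrt{ab}.
\]
Moreover, if $0<\nu\le1$, $l\ge20/\nu$ and $p\ge(2+\nu)\sqrt{ab}$, then
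\[
K\ge\frac{\exp(\nu^2l/100)}{18\,l}.
\]
\end{theorem}

\begin{proof}
By symmetry let $a\le b$. Definition \ref{defstab}, with $J=j_0+1$, shows that $K\ge1$ and that every $P_h$ is Lipschitz with constant $K$. Let $Q$ be a polynomial of degree less than $p$. We compare two sets of data, both with $F_\pm=1$: one has $F_0=0$, and the other has $F_0(x)=h^{p-1}Q(x/h-\frac12)$. For small $h$ they are in position $(a,b)$, with a bound independent of $h$. Their predictions differ by $h^{p-1}Q(0)+O(h^p)$. Dividing by $h^{p-1}$ and letting $h\to0$, we obtain the hypothesis $|Q(0)|\le K\max_{W(a,b)}|Q|$ of Lemma \ref{large}.

Let $s=p/\sqrt{ab}$. If $s>100K$, we take $m=a$. The fraction in that lemma is at least $((s-5)^2-1)/12\ge(s/4)^2$. So $K\ge(25K)^a/(18a)>K$, a contradiction.

For the second claim we take $m=\lfloor\nu a/8\rfloor\ge\nu a/16$. Since $s-5/a\ge2+3\nu/4$, the fraction is at least $(4+3\nu)/(4+\nu)\ge e^{\nu/3}$. The bound follows.
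\end{proof}

In position $(r,1)$, the first claim shows that the quadratic size of the stencil in Theorem \ref{thmA} cannot be reduced, except by a constant factor. The second claim, with $l=\lfloor r/4\rfloor$, shows that no algorithm with the progressive orders $r+l$ can have a stability constant that grows less than exponentially in $r$.

\section{Conclusions}

We have shown that stable WENO multiresolutions exist with any order of accuracy up to the discontinuities, and that the known high order algorithms are not among them. If the stability constant is to be independent of the stencil, the optimal order is no longer the number $a+b$ of available nodes. It is comparable to $\sqrt{ab}$, and asymptotically equal to $2\sqrt{ab}$.

Some limitations should be kept in mind. The results concern point values and the maximum norm. We have not decided the stability of the algorithms \eqref{weno} for $4\le r\le8$, nor for $r\ge9$ on bounded sets of data with a fixed $\epsilon>0$. Theorem \ref{thmC} bounds the stability constant from below, and it does not say that each algorithm above the threshold is unstable. The algorithm \eqref{PA} has explicit constants, but the values of $n$ and $R$ that our proofs give for \eqref{PB} are far too large for computations.

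\begin{thebibliography}{99}
\small
\bibitem{AACD} S. Amat, F. Ar\`andiga, A. Cohen, R. Donat, Tensor product multiresolution analysis with error control for compact image representation, Signal Process. 82 (2002), 587--608.
\bibitem{ADL} S. Amat, K. Dadourian, J. Liandrat, Analysis of a class of nonlinear subdivision schemes and associated multiresolution transforms, Adv. Comput. Math. 34 (2011), 253--277; arXiv:0810.1146.
\bibitem{AL} S. Amat, J. Liandrat, On the stability of the PPH nonlinear multiresolution, Appl. Comput. Harmon. Anal. 18 (2005), 198--206.
\bibitem{ARSY} S. Amat, J. Ruiz, C.-W. Shu, D. F. Y\'a\~nez, A new WENO-2r algorithm with progressive order of accuracy close to discontinuities, arXiv:2005.06747.
\bibitem{ARSY2} S. Amat, J. Ruiz, C.-W. Shu, D. F. Y\'a\~nez, Cell-average WENO with progressive order of accuracy close to discontinuities with applications to signal processing, arXiv:2009.09476.
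\bibitem{ABM} F. Ar\`andiga, A. M. Belda, P. Mulet, Point-value WENO multiresolution applications to stable image compression, J. Sci. Comput. 43 (2010), 158--182.
\bibitem{CDM} A. Cohen, N. Dyn, B. Matei, Quasilinear subdivision schemes with applications to ENO interpolation, Appl. Comput. Harmon. Anal. 15 (2003), 89--116.
\bibitem{CR} D. Coppersmith, T. J. Rivlin, The growth of polynomials bounded at equally spaced points, SIAM J. Math. Anal. 23 (1992), 970--983.
\bibitem{DD} G. Deslauriers, S. Dubuc, Symmetric iterative interpolation processes, Constr. Approx. 5 (1989), 49--68.
\bibitem{DLS} R. Donat, S. L\'opez-Ure\~na, M. Sant\'agueda, A family of non-oscillatory 6-point interpolatory subdivision schemes, Adv. Comput. Math. 43 (2017), 849--883.
\bibitem{EZ} H. Ehlich, K. Zeller, Schwankung von Polynomen zwischen Gitterpunkten, Math. Z. 86 (1964), 41--44.
\bibitem{HO} S. Harizanov, P. Oswald, Stability of nonlinear subdivision and multiscale transforms, Constr. Approx. 31 (2010), 359--393.
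\bibitem{Harten} A. Harten, Multiresolution representation of data: a general framework, SIAM J. Numer. Anal. 33 (1996), 1205--1256.
\bibitem{JS} G.-S. Jiang, C.-W. Shu, Efficient implementation of weighted ENO schemes, J. Comput. Phys. 126 (1996), 202--228.
\bibitem{LOC} X.-D. Liu, S. Osher, T. Chan, Weighted essentially non-oscillatory schemes, J. Comput. Phys. 115 (1994), 200--212.
\bibitem{MRSY} P. Mulet, J. Ruiz-\'Alvarez, C.-W. Shu, D. F. Y\'a\~nez, A non-separable progressive multivariate WENO-$2r$ point value, arXiv:2404.16694.
\bibitem{PTK} R. B. Platte, L. N. Trefethen, A. B. J. Kuijlaars, Impossibility of fast stable approximation of analytic functions from equispaced samples, SIAM Rev. 53 (2011), 308--318.
\bibitem{Rak} E. A. Rakhmanov, Bounds for polynomials with a unit discrete norm, Ann. of Math. 165 (2007), 55--88.
\end{thebibliography}

\end{document}
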